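\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\R}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\I}{\mathfrak I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On filtration expansion with a time reversed stochastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the progressive expansion of a Brownian filtration with the time reversed flow of a smooth stochastic differential equation. On a compact manifold we prove that three properties are equivalent: Jacod's criterion holds; the Brownian motion has a square integrable information drift on some time interval, however short; the vector fields of the equation generate a finite dimensional Lie algebra. When they hold, all semimartingales are preserved and we give the decomposition. When they fail, the added information creates an arbitrage. No ellipticity, bracket or analyticity condition is imposed. On a noncompact manifold the characterization remains true if the reversed Brownian motion is also required to have such a drift. The proofs rest on two general theorems about the composition of independent random maps.
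\end{abstract}

\section{Introduction}

The theory of filtration expansions goes back to an observation of K.~It\^o \cite{Ito}. A Brownian motion $B$ can still serve as an integrator after its terminal value $B_T$ has been revealed, at the price of the drift $(B_T-B_t)/(T-t)$. Before time $T$ this drift is locally square integrable. As a result every square integrable predictable process of the larger filtration is still a legitimate integrand, and an investor who knows $B_T$ has no arbitrage. Jacod \cite{Jacod} traced these facts to the absolute continuity of the conditional laws of the added variable. Kchia and Protter \cite{KP} carried his criterion over to expansions with a process. In their main application the process is a diffusion driven by $B$ and run backwards from time $T$.

How much of the future of a stochastic system can be revealed in this way? An equation
\begin{equation}\label{eq:sde}
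dX_t=V_0(X_t)\,dt+\sum_{j=1}^dV_j(X_t)\circ dB^j_t
\end{equation}
has one solution for each initial condition. Together these solutions form a flow of diffeomorphisms $\varphi_t$. It\^o's example is the flow of translations, while the expansion of \cite{KP} reveals the reversed flow $(\varphi_{T-t})$ at a single point. In this article we reveal it at all points. There is then no reference measure on the state space of the added process, and it is not clear beforehand whether conditional densities should exist often, rarely, or never.

The answer turns out to be algebraic. On a compact manifold, \emph{$B$ has a square integrable drift in the expanded filtration if and only if $V_0,\dots,V_d$ generate a finite dimensional Lie algebra}, and the same condition is equivalent to the generalized Jacod criterion of \cite{KP}. In this sense It\^o's observation characterizes the flows that live on a Lie group. For instance, the reversed flow of $dX=dB+\sin X\,dt$ can be revealed without creating an arbitrage, but that of $dX=dB+(\sin X+\sin 2X)\,dt$ cannot.

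The precise statements are Theorems \ref{T:compact} and \ref{T:general}. Sufficiency follows from classical tools, and the substance of the paper is necessity. It comes from Theorems \ref{T:one} and \ref{T:two}, which involve no Brownian motion and may be useful elsewhere. We should also say what is not proved. In the infinite dimensional case $B$ can fail to be a semimartingale altogether (Example \ref{E:recall}). We do not know whether, on a compact manifold, it can instead remain a semimartingale with a drift that is singular or not square integrable.

\subsection{Previous Results}

It\^o's result was extended to L\'evy processes by Jacod and Protter \cite{JP}, and Pardoux \cite{Pardoux} used initial expansions to reverse diffusions in time. For expansions with a process, Kchia and Protter \cite{KP,KP2} assume Jacod's criterion for the values of the process along subdivisions, together with a uniform bound on the resulting drifts. Neufcourt and Protter \cite{NP} give conditions under which the limiting drift is absolutely continuous, and Acciaio and \c{C}etin \cite[Section 7]{AC} give a recent treatment of expansions of a diffusion filtration with a process. Ankirchner, Dereich and Imkeller \cite{ADI} relate the energy of the drift to Shannon information. The hypotheses in these works concern conditional laws, and they do not say which coefficients in (\ref{eq:sde}) satisfy them.

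For infinite dimensional systems driven by finitely many Brownian motions, bracket conditions give densities for finite dimensional projections \cite{BT}, and Lie algebras govern the existence of finite dimensional realizations \cite{FT}. Heat kernel measures on some infinite dimensional groups are quasi-invariant under a subgroup of finite energy \cite{Driver}. Jacod's criterion asks for something different, namely absolute continuity of the whole law after translation by a \emph{typical} increment of the process.

The closest earlier result is the theorem of Weil and Mackey \cite{Mackey}, by which a standard Borel group with a quasi-invariant measure is locally compact. When $V_0=0$ the law of the flow is symmetric, and necessity is close to that theorem. With a drift the criterion becomes one-sided, and local compactness no longer follows in general (Example \ref{E:muntz}). This is why Theorem \ref{T:one} needs a different argument. It borrows the coordinate by coordinate conditioning used for the entropy power inequality \cite{Blachman}, the Hellinger supermartingale \cite[Chapter IV]{JS}, and the idea of an extremal configuration from Fekete points. The proof of Theorem \ref{T:two} uses Weil's metric and a packing argument familiar from approximate groups \cite{Hrushovski,Machado}. Related inverse theorems for entropy, in groups already known to be locally compact, are due to Tao \cite{Tao} and Blachar \cite{Blachar}.

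\subsection{Outline}

Section 2 reduces the problem to a property of two independent copies of the flow, and shows how the Lie algebra can be seen in the motion of finitely many points. Section 3 proves the two theorems on random maps. Section 4 gives the decomposition in the finite dimensional case, proves the converse, and ends with an application to diffusions on the line and two examples.

\section{Jacod's criterion and stochastic flows}

\subsection{Definitions and fundamental results}

Filtrations in continuous time are complete and right-continuous. For two probability measures we write $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.

\begin{definition}
A pair $(\xi,\zeta)$ of random variables with values in Polish spaces satisfies Jacod's criterion if its law is absolutely continuous with respect to the product of the laws of $\xi$ and $\zeta$.
\end{definition}

It is equivalent to ask that $P(\zeta\in\cdot\mid\xi)\ll P(\zeta\in\cdot)$ a.s., or that the law of the pair be absolutely continuous with respect to some product of $\sigma$-finite measures. The criterion is preserved when $\xi$ or $\zeta$ is replaced by a measurable function of itself, and when $P$ is conditioned on an event of positive probability.

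\begin{definition}
A continuous $\R^d$-valued process $X$ with $X_0=0$ has a square integrable information drift in a filtration $\mathbb H$ on $[0,s]$ if there is an $\mathbb H$~predictable process $\alpha$ with $\int_0^s|\alpha_t|^2dt<\infty$ a.s.\ such that $X-\int_0^\cdot\alpha_t\,dt$ is an $\mathbb H$~Brownian motion on $[0,s]$.
\end{definition}

No moment of $\int_0^s|\alpha_t|^2dt$ is required. For $X=B$ the property is equivalent to the absence of arbitrage of the first kind on $[0,s]$ for an investor with information $\mathbb H$ who trades the assets $\exp(B^j_t-t/2)$; see \cite{Kardaras} and \cite[Section 2.2]{NP}.

\begin{lemma}\label{L:drift}
If $X$ has a square integrable information drift in $\mathbb H$ on $[0,s]$ and $\zeta$ is $\mathcal H_0$~measurable, then $((X_t)_{t\le s},\zeta)$ satisfies Jacod's criterion.
\end{lemma}

\begin{proof}
Let $\tau_k=s\wedge\inf\{t:\int_0^t|\alpha_u|^2du\ge k\}$ and $X^k_t=X_t-\int_{t\wedge\tau_k}^t\alpha_u\,du$. By Girsanov's theorem $X^k$ is an $\mathbb H$~Brownian motion under a probability which is equivalent to $P$ and agrees with $P$ on $\mathcal H_0$. Under this probability $X^k$ is independent of $\zeta$. Hence $P((X^k,\zeta)\in N)=0$ whenever $N$ is null for the product of Wiener measure and the law of $\zeta$. Almost surely $X^k=X$ for large $k$, and the lemma follows.
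\end{proof}

Let $M$ be a connected smooth manifold without boundary, and let $\Diff(M)$ be its group of smooth diffeomorphisms. It is a Polish group for locally uniform convergence of all derivatives. Let $B$ be a $d$-dimensional Brownian motion with natural filtration $\mathbb F$. We assume throughout that $V_0,\dots,V_d$ are smooth complete vector fields and that (\ref{eq:sde}) generates a stochastic flow $(\varphi_{s,t})_{s\le t}$ in $\Diff(M)$. This is automatic if $M$ is compact. It also holds on $\R^m$ if the coefficients of the It\^o form have bounded derivatives of all positive orders. We refer to \cite{Kunita} for stochastic flows.

Write $\varphi_t=\varphi_{0,t}$ and let $\mu_t$ be its law. If $\mu*\nu$ denotes the law of $b\circ a$ for independent $b\sim\mu$ and $a\sim\nu$, then $\mu_t*\mu_s=\mu_{t+s}$. Let $\I$ be the smallest real vector space of vector fields that contains $V_1,\dots,V_d$ and is stable under brackets with $V_0,\dots,V_d$. It is an ideal of the Lie algebra generated by $V_0,\dots,V_d$, and that algebra equals $\R V_0+\I$. So one is finite dimensional exactly when the other is.

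\begin{lemma}\label{L:iid}
Let $0<s<T$ and let $\tau=ks\ge T$, where $k$ is an integer. If $(\varphi_s,\varphi_T)$ satisfies Jacod's criterion, so does $(\varphi_\tau,\varphi_{2\tau})$. If $(\varphi_{T-s,T},\varphi_T)$ satisfies it, so does $(\varphi_{\tau,2\tau},\varphi_{2\tau})$.
\end{lemma}

\begin{proof}
The first hypothesis says that $\mu_{T-s}*\delta_a\ll\mu_T$ for $\mu_s$-almost every $a$. For such $a$, convolution on the left gives $\mu_t*\delta_a\ll\mu_{t+s}$ for all $t\ge T-s$. Using this $k$ times, we get $\mu_\tau*\delta_{a_k}*\cdots*\delta_{a_1}\ll\mu_{2\tau}$ for $\mu_s^{\otimes k}$-almost every $(a_1,\dots,a_k)$. This is the first assertion. For the second, exchange left and right.
\end{proof}

\subsection{Perturbation of the driving path}

For $x=(x_1,\dots,x_n)\in M^n$ and a map $g$ we write $g(x)=(g(x_1),\dots,g(x_n))$, and likewise for vector fields.

Fix $\tau>0$ and smooth functions $h_1,\dots,h_N:[0,\tau]\to\R^d$. For $\theta\in\R^N$ let $\varphi^\theta$ solve (\ref{eq:sde}) with $dB_t$ replaced by $dB_t+\sum_k\theta_kh_k(t)\,dt$. Treating $\theta$ as an extra state variable, we choose a version for which $(\theta,y)\mapsto\varphi^\theta_\tau(y)$ is smooth on the open set where no explosion has occurred \cite[Sections 4.7 and 4.8]{Kunita}. If $M$ is compact this set is $\R^N\times M$. Let $\Theta$ be a standard Gaussian vector in $\R^N$, independent of $B$. By the Cameron--Martin theorem $\varphi^\Theta_\tau(x)$ is a.s.\ defined for each $x\in M^n$, and
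\begin{equation}\label{eq:CM}
\mathrm{law}\,(\varphi^\Theta_\tau(x))\ll\mathrm{law}\,(\varphi_\tau(x)),\qquad
\mathrm{law}\,(\varphi^\Theta_\tau)\ll\mu_\tau\ \text{ if $M$ is compact.}
\end{equation}
The next lemma is Bismut's argument for H\"ormander's theorem \cite{Bismut}, applied to the motion of $n$ points.

\begin{lemma}\label{L:rank}
Assume that $\dim\I\ge n$ and let $U\subset\Diff(M)$ be a Borel set with $\mu_\tau(U)>0$. There exist $x\in M^n$ and $h_1,\dots,h_N$ such that, with positive probability, $\varphi_\tau\in U$ and the map $\theta\mapsto\varphi^\theta_\tau(x)$ has rank at least $n$ at $\theta=0$.
\end{lemma}

\begin{proof}
Take an $n$-dimensional subspace of $\I$. Choose the points $x_i$ one at a time, so that each of them lowers the dimension of the set of fields in this subspace that vanish at all points chosen so far, until that dimension is zero. Then $\I(x)=\{W(x):W\in\I\}$ has dimension at least $n$.

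Let $\varphi_t^*W=(D\varphi_t)^{-1}(W\circ\varphi_t)$, and let $E_t$ be the span of the vectors $(\varphi_s^*V_j)(x)$ for $s\le t$ and $1\le j\le d$. By Blumenthal's law $E_{0+}=\bigcap_{t>0}E_t$ is deterministic, and $E_t=E_{0+}$ for $0<t<\sigma$, where $\sigma$ is a positive stopping time. Let $p$ be a covector that annihilates $E_{0+}$. Consider the space of fields $W$ such that $\langle p,(\varphi_t^*W)(x)\rangle$ vanishes on $[0,\sigma)$ a.s. It contains $V_1,\dots,V_d$. If $W$ belongs to it, we use
$$
d(\varphi_t^*W)=\varphi_t^*[V_0,W]\,dt+\sum_{j=1}^d\varphi_t^*[V_j,W]\circ dB^j_t .
$$
The martingale part shows that $[V_j,W]$ belongs to the space for $j\ge1$, and the remaining term then shows that $[V_0,W]$ does. So the space contains $\I$. Taking $t=0$ we find $\I(x)\subset E_{0+}\subset E_\tau$.

Finally,
$$
\frac{\partial}{\partial\theta_k}\varphi^\theta_\tau(x)\Big|_{\theta=0}=D\varphi_\tau(x)\sum_{j=1}^d\int_0^\tau h_k^j(t)\,(\varphi_t^*V_j)(x)\,dt .
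$$
If $(h_k)_{k\ge1}$ is total in $L^2([0,\tau];\R^d)$, the sums on the right span $E_\tau$. The probability that the rank is at least $n$ therefore tends to one as $N\to\infty$.
\end{proof}

\section{Jacod's criterion for the composition of two random maps}

In this section $a$ and $b$ are independent random maps with the same law.

\subsection{The one-sided criterion}\label{S:one}

In this subsection $M$ may be any compact subset of $\R^m$. Fix $L\ge1$ and a map $b_0:M\to\R^m$ with
$$
L^{-1}|y'-y|\le|b_0(y')-b_0(y)|\le L|y'-y| .
$$
Let $\mathcal M$ be the set of maps $b:M\to M$ such that $b-b_0$ is Lipschitz with constant $1/(2L)$. It is closed for uniform convergence. If $y\ne y'$ and $e$ is the unit vector in the direction of $b_0(y')-b_0(y)$, then every $b\in\mathcal M$ satisfies
\begin{equation}\label{eq:cone}
\frac{|y'-y|}{2L}\le\langle e,b(y')-b(y)\rangle\le|b(y')-b(y)|\le2L|y'-y| .
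\end{equation}
It will be important that $e$ does not depend on $b$.

Partition $\R^m$ into half-open cubes of side $\eps$, and let $Q(y)$ be the cube containing $y$. Let $\lambda$ be a probability on $\mathcal M$. For $x\in M^n$, let $\rho_i^x(y_1,\dots,y_{i-1};\cdot)$ be the conditional law under $\lambda$ of $a(x_i)$, given that $a(x_j)=y_j$ for $j<i$. We take versions that are defined everywhere and jointly Borel in $(x,y)$. Put
\begin{equation}\label{eq:w}
w_\eps(x,a)=-\sum_{i=1}^n\log\rho_i^x\big(a(x_1),\dots,a(x_{i-1});Q(a(x_i))\big).
\end{equation}
This is the information needed to locate the images of the $n$ points one after the other to precision $\eps$, each time knowing the previous images exactly.

We will show that Jacod's criterion forces $b$ to carry much more information at the configuration $a(x)$ than $a$ carries at $x$. This is impossible if $x$ is chosen to make the information as large as it can be.

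Set $\ell=(m+1)\log(1/\eps)$. Given $\gamma>0$, we say that $\eps$ is \emph{small} if $\ell\ge\gamma$ and at most $e^\ell$ cubes meet $M$. We begin with a deterministic estimate for a single point. Its constant $C$ does not depend on $\gamma$.

\begin{lemma}\label{L:step}
There is a constant $C=C(m,L)>0$, and for each $\gamma>0$ a constant $\beta=\beta(m,L,\gamma)>0$, such that the following holds for small $\eps$. Let $\rho,\pi$ be probabilities on $M$, let $\lambda'$ be a probability on $\mathcal M$, and let $b\in\mathcal M$. Let $\kappa^y$ be the image of $\lambda'$ under evaluation at $y$, and set
$$
\bar\Delta=\int\|\kappa^y-\pi\|\,\rho(dy),\qquad u(y)=-\log\rho(Q(y)),\qquad z(y)=-\log\pi(Q(b(y))).
$$
Then
\begin{equation}\label{eq:step}
\int\exp\Big(\frac{(1+\gamma/\ell)u-z}{4}\Big)d\rho\le\exp\Big(\frac{C+\gamma1_{\{\bar\Delta>\beta\}}}{4}\Big).
\end{equation}
\end{lemma}

\begin{proof}
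Let $f=e^{u-z}$. For a Borel set $S\subset M$, let $\hat S$ be the union of the cubes that meet $b(S)$. By (\ref{eq:cone}), the preimage of a cube under $b$ meets at most $C_0=(2L\sqrt m+2)^m$ cubes. Hence
\begin{equation}\label{eq:f}
\int_Sf\,d\rho\le\sum_{Q:\,Q\cap S\ne\emptyset}\ \max_{y\in Q\cap S}\pi(Q(b(y)))\le C_0\,\pi(\hat S).
\end{equation}
The integral $\int_Se^u\,d\rho$ is at most the number of cubes that meet $S$. In particular $\int e^u\,d\rho\le e^\ell$, and $\int e^{\gamma u/\ell}d\rho\le e^\gamma$ by Jensen's inequality.

By the Cauchy--Schwarz inequality, the square of the left side of (\ref{eq:step}) is at most $IJ$, where
$$
I=\int\sqrt f\,d\rho\le\sqrt{C_0},\qquad J=\int e^{\gamma u/(2\ell)}d\rho\le e^{\gamma/2}.
$$
Define $C$ by $e^{C/2}=\sqrt{C_0}\,(4^m+1)$, and put
$$
\eta=e^{-\gamma},\qquad C_1=4L(4L+2\sqrt m)+1,\qquad\beta=\frac{\eta^2}{4C_1}.
$$
The bounds on $I$ and $J$ settle the case $\bar\Delta>\beta$. Assume from now on that $\bar\Delta\le\beta$. We must show that $IJ\le e^{C/2}$. Let $r$ be the smallest radius of a closed ball of $\rho$-measure at least $1-\eta$, and let $S$ be the intersection of such a ball with $M$.

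\textbf{Case 1: $r\le\eps$.} Then $S$ meets at most $4^m$ cubes, so
$$
J\le\int_Se^u\,d\rho+\sqrt\eta\,\Big(\int e^{\gamma u/\ell}d\rho\Big)^{1/2}\le4^m+1,
$$
which is enough.

\textbf{Case 2: $r>\eps$.} The set $\{y:\|\kappa^y-\pi\|\le2\beta/\eta\}$ has $\rho$-measure at least $1-\eta/2$. It is therefore not contained in a ball of radius $r/2$, and it contains two points $y,y'$ with $|y-y'|>r/2$. Let $e$ be as in (\ref{eq:cone}), let $s=r/(4L)$, and consider the half-spaces $H_t=\{v:\langle e,v\rangle\le t\}$. Since (\ref{eq:cone}) holds for every map in $\mathcal M$, we have $\kappa^{y'}(H_t)\le\kappa^y(H_{t-s})$. Consequently
$$
\pi(H_t\setminus H_{t-s})\le4\beta/\eta\qquad\text{for all }t.
$$
The diameter of $\hat S$ is at most $4Lr+2\sqrt m\,\eps\le(4L+2\sqrt m)r$. So $\hat S$ is covered by at most $C_1$ of these slabs, and $\pi(\hat S)\le\eta$. By (\ref{eq:f}),
$$
I\le\Big(\int_Sf\,d\rho\Big)^{1/2}+\sqrt\eta\,\Big(\int f\,d\rho\Big)^{1/2}\le2\sqrt{C_0\eta}.
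$$
Thus $IJ\le2\sqrt{C_0}\le e^{C/2}$.
\end{proof}

\begin{lemma}\label{L:growth}
Let $a,b$ be independent with law $\lambda$, and assume that $(a,b\circ a)$ satisfies Jacod's criterion. For all $\gamma,\delta>0$ there is a constant $K(\gamma,\delta)$ such that, for all $n$, all $x\in M^n$ and all small $\eps$, the inequality
\begin{equation}\label{eq:growth}
w_\eps(a(x),b)\ge(1+\gamma/\ell)\,w_\eps(x,a)-Cn-K(\gamma,\delta)
\end{equation}
holds with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Write $Y_i=a(x_i)$, $Z_i=b(Y_i)$, $Y_{<i}=(Y_1,\dots,Y_{i-1})$, and similarly $Z_{<i}$. We use the two filtrations
$$
\mathcal A_i=\sigma(a,Z_1,\dots,Z_i),\qquad\mathcal B_i=\sigma(b,Y_1,\dots,Y_i),\qquad0\le i\le n.
$$
Since $a$ and $b$ are independent, the law of $Y_i$ given $\mathcal B_{i-1}$ is $\rho_i=\rho_i^x(Y_{<i};\cdot)$. The law $\lambda_i$ of $b$ given $\mathcal A_{i-1}$ is $\lambda$ conditioned to send $Y_{<i}$ to $Z_{<i}$, so it is a function of $(Y_{<i},Z_{<i})$. Let $\kappa_i^y$ be its image under evaluation at $y$. The law of $Z_i$ given $\mathcal A_{i-1}$ is then
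$$
\kappa_i=\kappa_i^{Y_i}=\rho_i^{a(x)}(Z_{<i};\cdot)\quad\text{a.s.}
$$
Let $\pi_i$ be the law of $Z_i$ given $Z_{<i}$ alone. Note that $\rho_i$, $\lambda_i$ and $\pi_i$ are $\mathcal B_{i-1}$~measurable. Define the a.s.\ finite variables
$$
u_i=-\log\rho_i(Q(Y_i)),\qquad v_i=-\log\kappa_i(Q(Z_i)),\qquad z_i=-\log\pi_i(Q(Z_i)),
$$
so that $w_\eps(x,a)=\sum u_i$ and $w_\eps(a(x),b)=\sum v_i$. Define also
$$
\Delta_i=\|\kappa_i-\pi_i\|,\qquad\bar\Delta_i=E(\Delta_i\mid\mathcal B_{i-1})=\int\|\kappa_i^y-\pi_i\|\,\rho_i(dy).
$$
The variable $\Delta_i$ is measurable for both $\mathcal A_{i-1}$ and $\mathcal B_i$.

Let $p$ be the density of the law of $(a,b\circ a)$ with respect to the product of its marginals, evaluated at $(a,b\circ a)$. This variable is a.s.\ finite and positive, and it does not depend on $n$, $x$ or $\eps$. Let $R$ be the corresponding density for the pair $(a,(Z_1,\dots,Z_n))$. By the chain rule for densities, $\kappa_i\ll\pi_i$ a.s.\ and $R=\prod R_i$, where $R_i=(d\kappa_i/d\pi_i)(Z_i)$.

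\textbf{Claim.} \textit{Each of the following variables has expectation at most one:}
\begin{gather*}
\xi_1=R/p,\qquad\xi_2=\prod_iR_i^{-1}e^{z_i-v_i},\qquad\xi_3=\prod_iR_i^{-1/2}e^{\Delta_i^2/2},\\
\xi_4=\prod_ie^{\bar\Delta_i^2/2-\Delta_i^2},\qquad
\xi_5=\prod_i\exp\Big(\frac{(1+\gamma/\ell)u_i-z_i-C-\gamma1_{\{\bar\Delta_i>\beta\}}}{4}\Big).
\end{gather*}

Admit this for a moment, and choose $D>0$ with $5e^{-D}+P(p>e^D)\le\delta$. With probability at least $1-\delta$, the variables $p,\xi_1,\dots,\xi_5$ are all at most $e^D$. On that event we obtain in turn
$$
\log R\le2D,\qquad\sum(z_i-v_i)\le3D,\qquad\sum\Delta_i^2\le4D,\qquad\sum\bar\Delta_i^2\le10D.
$$
At most $10D/\beta^2$ indices then have $\bar\Delta_i>\beta$, and the bound on $\xi_5$ gives
$$
(1+\gamma/\ell)\sum u_i\le\sum z_i+Cn+10\gamma D/\beta^2+4D\le\sum v_i+Cn+(7+10\gamma/\beta^2)D.
$$
This is (\ref{eq:growth}).

\textbf{Proof of the claim.} The expectation of $\xi_1$ is at most the integral of $R$ under the product measure, which is one. For the other variables it suffices to bound the conditional expectation of each factor by one.

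For $\xi_2$ and $\xi_3$ we use the filtration $(\mathcal A_i)$. We have
$$
E(R_i^{-1}e^{z_i-v_i}\mid\mathcal A_{i-1})\le\int\frac{\kappa_i(Q(y))}{\pi_i(Q(y))}\,\pi_i(dy)\le1.
$$
The usual comparison of the Hellinger affinity with total variation gives
$$
E(R_i^{-1/2}\mid\mathcal A_{i-1})=\int\sqrt{\frac{d\kappa_i}{d\pi_i}}\,d\pi_i\le\sqrt{1-\Delta_i^2}\le e^{-\Delta_i^2/2}.
$$
For $\xi_4$ and $\xi_5$ we use the filtration $(\mathcal B_i)$. Since $e^{-t}\le1-t/2$ on $[0,1]$, Jensen's inequality gives
$$
E(e^{-\Delta_i^2}\mid\mathcal B_{i-1})\le1-\bar\Delta_i^2/2\le e^{-\bar\Delta_i^2/2}.
$$
Given $\mathcal B_{i-1}$, the map $b$ is fixed and $Y_i$ has law $\rho_i$. The bound for the factors of $\xi_5$ is therefore Lemma \ref{L:step}, applied to $\rho_i$, $\pi_i$, $\lambda_i$ and $b$.
\end{proof}

\begin{theorem}\label{T:one}
Let $a,b$ be independent with law $\lambda$ on $\mathcal M$, and assume that $(a,b\circ a)$ satisfies Jacod's criterion. For every $c>0$ there is $n_0$ such that, for all $n>n_0$ and $x\in M^n$,
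$$
\liminf_{\eps\to0}\ \lambda\big(w_\eps(x,\cdot)\ge cn\log(1/\eps)\big)=0.
$$
\end{theorem}

\begin{proof}
Take $\gamma=(m+1)(C+1)/c$ and $n_0=K(\gamma,1/8)$. For fixed $n$ and small $\eps$, define the largest median
$$
w^*_\eps=\sup\big\{t:\ \lambda(w_\eps(x,\cdot)\ge t)\ge1/2\text{ for some }x\in M^n\big\}.
$$
It is finite, because successive conditioning gives $\int e^{w_\eps(x,a)}\lambda(da)\le e^{n\ell}$ for every $x$.

Suppose that $\lambda(w_\eps(x,\cdot)\ge t)\ge q>0$ for some $x$ and $t$. Apply Lemma \ref{L:growth} with $\delta=q/4$. By Fubini's theorem there is a map $a$ with $w_\eps(x,a)\ge t$ for which (\ref{eq:growth}) holds on a set of maps $b$ of $\lambda$-measure at least $1/2$. Since $a(x)\in M^n$, we conclude that
\begin{equation}\label{eq:median}
w^*_\eps\ge(1+\gamma/\ell)\,t-Cn-K(\gamma,q/4).
\end{equation}
Taking $q=1/2$ and letting $t$ increase to $w^*_\eps$ yields
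\begin{equation}\label{eq:upper}
\gamma\,w^*_\eps/\ell\le Cn+n_0 .
\end{equation}
Now assume that the lower limit in the statement is positive for some $x\in M^n$. For all sufficiently small $\eps$, (\ref{eq:median}) applies with $t=cn\log(1/\eps)$ and a value of $q$ that does not depend on $\eps$. Hence
$$
\liminf_{\eps\to0}\gamma\,w^*_\eps/\ell\ge\frac{\gamma cn}{m+1}=(C+1)n.
$$
Together with (\ref{eq:upper}), this shows that $n\le n_0$.
\end{proof}

\subsection{The two-sided criterion}

When the criterion holds for both factors, no geometric assumption is needed.

\begin{theorem}\label{T:two}
Let $a,b$ be independent elements of a Polish group $H$ with the same law $\mu$. Assume that $(a,ba)$ and $(b,ba)$ both satisfy Jacod's criterion. Then there is a subgroup $\Lambda$ of $H$, with a finer group topology that is locally compact and second countable, such that $\mu$ is carried by countably many sets $g\Lambda h$ with $g,h\in H$.
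\end{theorem}

\begin{proof}
Let $\nu=\mu*\mu$, and set
$$
|g|_L=\|\delta_g*\nu-\nu\|,\qquad|g|_R=\|\nu*\delta_g-\nu\|,\qquad|g|=|g|_L+|g|_R .
$$
These functions are subadditive, invariant under inversion, and lower semicontinuous on $H$. Let $S_t=\{g:|g|\le t\}$. Call a Borel set $A$ \emph{$\eta$-small} if $|\cdot|_R\le\eta$ on $AA^{-1}$ and $|\cdot|_L\le\eta$ on $A^{-1}A$.

\textbf{Step 1.} \textit{For each $\eta>0$, both $\mu$ and $\nu$ are carried by countably many $\eta$-small sets.}

For $g$ in a Borel set $H_0$ of full $\mu$-measure, $\mu*\delta_g$ and $\delta_g*\mu$ have densities in the separable space $L^1(\nu)$. Moreover
$$
|gh^{-1}|_R\le\|\mu*\delta_g-\mu*\delta_h\|,\qquad|h^{-1}g|_L\le\|\delta_g*\mu-\delta_h*\mu\|.
$$
So $H_0$ is covered by countably many $\eta$-small sets $A_i$. Choose $g_k\in H_0$ such that the pairs $(\mu*\delta_{g_k},\delta_{g_k}*\mu)$ are dense, in total variation, among all such pairs. A set that is null for every $\mu*\delta_{g_k}$ is null for $\nu=\int\mu*\delta_g\,\mu(dg)$, and similarly on the other side. Hence $\nu$ is carried by the sets $A_ig_k\cap g_lA_j$, which are $\eta$-small.

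\textbf{Step 2.} \textit{The set $\{|\cdot|_L\le1/2\}$ is totally bounded for the pseudometric $|gh^{-1}|_R$, and $\{|\cdot|_R\le1/2\}$ is totally bounded for $|gh^{-1}|_L$.}

Take $\eta$-small sets $E_1,\dots,E_N$ whose union has $\nu$-measure at least $3/4$. Let $(g_k)$ be an infinite sequence with $|g_k|_L\le1/2$. For each $k$ there is $j$ with $\nu(g_k^{-1}E_j)\ge1/(4N)$. Infinitely many $k$ share the same $j$, so $g_k^{-1}E_j$ meets $g_l^{-1}E_j$ for some $k\ne l$. Then $g_kg_l^{-1}\in E_jE_j^{-1}$ and $|g_kg_l^{-1}|_R\le\eta$. This proves the first assertion.

If instead $|g_k|_R\le1/2$, the same argument shows that $E_jg_k$ meets $E_jg_l$ for some $j$ and $k\ne l$. Then $g_kg_l^{-1}\in E_j^{-1}E_j$ and $|g_kg_l^{-1}|_L\le\eta$.

\textbf{Step 3.} \textit{The set $S_{1/2}$ is compact in $H$, and $|g|\to0$ as $g$ tends to the identity within $S_{1/2}$.}

Let $F$ be compact with $\nu(F)>3/4$. If $g\in S_{1/2}$, then $\nu(g^{-1}F)>1/4$, so $g\in FF^{-1}$. Being closed, $S_{1/2}$ is compact. Let $g_k\in S_{1/2}$ tend to the identity. By Step 2, every subsequence has a further subsequence which is Cauchy for $|gh^{-1}|$. Along it, lower semicontinuity gives $|g_k|\le\liminf_l|g_kg_l^{-1}|\to0$.

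\textbf{Step 4.} We now pass to a global group, as is done for compact approximate subgroups in \cite[Theorem 4.1]{Machado}. Let $S=S_{1/8}$ and let $\Lambda$ be the group that it generates. We have $S^3\subset S_{1/2}$, so by Step 3 every element of $S^3$ close enough to the identity lies in $S$. Hence, given $g\in S$ and a neighborhood $O$ of the identity in $H$, there is another such neighborhood $O'$ with
$$
(S\cap O')(S\cap O')^{-1}\subset S\cap O,\qquad g(S\cap O')g^{-1}\subset S\cap O .
$$
The sets $S\cap O$ are therefore a base at the identity for a group topology on $\Lambda$. If $g_k\to g$ in $H$ with $g_k,g\in S$, then $g_kg^{-1}$ eventually lies in each $S\cap O$. So the two topologies agree on $S$, and $S$ is a compact neighborhood of the identity in $\Lambda$. Being metrizable and $\sigma$-compact, $\Lambda$ is second countable.

Finally, let $A$ be $(1/32)$-small and let $g\in A$. Then $|\cdot|_L\le1/32$ on $g^{-1}A$. By Step 2, $g^{-1}A$ is a finite union of sets in which any two elements $h,h'$ satisfy $|h'h^{-1}|_R\le1/16$, and so $h'\in Sh$. Thus $A$ is covered by finitely many sets $gSh$, and Step 1 completes the proof.
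\end{proof}

\section{Filtration expansion with a time reversed flow and applications to diffusions}

Fix $T>0$ and let $\tilde B_t=B_{T-t}-B_T$. Let $\mathbb G=(\mathcal G_t)_{0\le t<T/2}$ be the smallest filtration that contains $\mathbb F$ and to which $(\varphi_{T-t})$ and $\tilde B$ are adapted. The reversed Brownian motion is also adapted to the filtration used in \cite{KP}.

On $[0,T/2)$ the pair $(B,\tilde B)$ is a $2d$-dimensional Brownian motion. Let $\tilde{\mathbb F}$ be its natural filtration. Since $\varphi_{T-t}=\varphi_{T-t,T}^{-1}\circ\varphi_T$, the filtration $\mathbb G$ is the initial expansion of $\tilde{\mathbb F}$ with $\varphi_T$.

\subsection{The finite dimensional case}

Assume that $\dim\I<\infty$. The fields $\partial_t+V_0,V_1,\dots,V_d$ on $\R\times M$ are complete and generate a finite dimensional Lie algebra. By a theorem of Palais \cite[Chapter IV]{Palais}, their flows therefore generate a connected Lie group $\Gamma$ of transformations with this algebra.

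The elements of $\Gamma$ have the form $(s,y)\mapsto(s+t,g(y))$. Let $\Gamma_t$ be the set of those with time shift $t$, which we identify with a subset of $\Diff(M)$. Then $\Gamma_0$ is a closed normal subgroup with Lie algebra $\I$. Let $\mathfrak m_0$ be a right Haar measure on $\Gamma_0$ and let $\mathfrak m_t$ be its right translate to $\Gamma_t$. There is a smooth positive character $\chi$ of $\Gamma$ such that
$$
\mathfrak m_t*\delta_g=\mathfrak m_{t+s},\qquad\delta_g*\mathfrak m_t=\chi(g)\,\mathfrak m_{t+s},\qquad g\in\Gamma_s .
$$
Equation (\ref{eq:sde}) lifts to a right invariant equation on $\Gamma$, which does not explode. By uniqueness its solution is $\varphi_t\in\Gamma_t$. Since $\I$ spans the tangent spaces of the sets $\Gamma_t$, H\"ormander's theorem \cite{Hormander} shows that $\mu_t=q_t\,\mathfrak m_t$, where $q$ is smooth on $\bigcup_{t>0}\Gamma_t$. We write $e^{rV}$ for the flow of a vector field $V$.

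\begin{theorem}\label{T:suff}
Assume that $\dim\I<\infty$ and let $s<T/2$. On $[0,s]$, every $\mathbb F$~semimartingale is a $\mathbb G$~semimartingale, and both $B$ and $\tilde B$ have square integrable information drifts in $\mathbb G$. The drift of $B$ is the continuous process
\begin{equation}\label{eq:alpha}
\alpha^j_t=-\frac{d}{dr}\Big|_{r=0}\log q_{T-2t}\big(\varphi_{t,T-t}\circ e^{rV_j}\big),\qquad1\le j\le d.
\end{equation}
\end{theorem}

\begin{proof}
Let $c_t=\varphi_{T-t,T}$. Then $\varphi_T=c_t\circ\varphi_{t,T-t}\circ\varphi_t$, where the outer factors are $\tilde{\mathcal F}_t$~measurable and the middle one is independent of $\tilde{\mathcal F}_t$. So the law of $\varphi_T$ given $\tilde{\mathcal F}_t$ has the density
$$
p_t(g)=\chi(c_t)\,q_{T-2t}(c_t^{-1}\circ g\circ\varphi_t^{-1})
$$
with respect to $\mathfrak m_T$. Jacod's theorem \cite{Jacod} now gives three facts. Every $\tilde{\mathbb F}$~semimartingale is a $\mathbb G$~semimartingale. The process $p_t(\varphi_T)$ does not vanish. A continuous $\tilde{\mathbb F}$~local martingale $N$ becomes a $\mathbb G$~local martingale after subtracting $\int d\langle p(g),N\rangle_t/p_t(g)$, evaluated at $g=\varphi_T$.

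The first fact applies to $\mathbb F$~semimartingales, because $(\tilde B_t)_{t\le s}$ is independent of $\mathcal F_s$. The processes $\varphi_t$ and $c_t$ solve invariant equations on $\Gamma$ driven by $B$ and $\tilde B$ respectively. By It\^o's formula, the brackets of $p(g)$ with $B$ and $\tilde B$ have time derivatives that are continuous in $(t,g)$, and
$$
d\langle p(g),B^j\rangle_t=\chi(c_t)\,\frac{d}{dr}\Big|_{r=0}q_{T-2t}\big(c_t^{-1}\circ g\circ\varphi_t^{-1}\circ e^{-rV_j}\big)\,dt .
$$
Both drifts are therefore continuous on $[0,s]$, and that of $B$ is (\ref{eq:alpha}). The compensated processes are Brownian motions by L\'evy's theorem.
\end{proof}

For the flow of translations of $\R$, formula (\ref{eq:alpha}) gives the drift $(B_{T-t}-B_t)/(T-2t)$ found in \cite{KP}.

\subsection{The converse}

The following theorem is our main result.

\begin{theorem}\label{T:compact}
Let $M$ be compact. The following assertions are equivalent.
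\begin{itemize}
\item[(i)] The fields $V_0,\dots,V_d$ generate a finite dimensional Lie algebra.

\item[(ii)] For all $0=t_0<\dots<t_k\le T/2$ and $s<T/2$, the pair formed by $(B_t)_{t\le s}$ and $(\varphi_{T-t_0},\dots,\varphi_{T-t_k})$ satisfies Jacod's criterion.

\item[(iii)] For every $s<T/2$, all $\mathbb F$~semimartingales are $\mathbb G$~semimartingales on $[0,s]$, and $B$ has a square integrable information drift in $\mathbb G$ on $[0,s]$.

\item[(iv)] For some $s\in(0,T)$, and some filtration $\mathbb H\supset\mathbb F$ such that $\varphi_T$ is $\mathcal H_0$~measurable, $B$ has a square integrable information drift in $\mathbb H$ on $[0,s]$.

\item[(v)] For some $s\in(0,T)$, the pair $((B_t)_{t\le s},\varphi_T)$ satisfies Jacod's criterion.
\end{itemize}
\end{theorem}

The generalized Jacod criterion of \cite{KP} asks for (ii) along one sequence of subdivisions with vanishing mesh. It lies between (ii) and (v), so it too is equivalent to (i).

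\begin{proof}
Assume (i). Then (iii) holds by Theorem \ref{T:suff}. The law of $\varphi_{T-t_k}$ given $\mathcal F_s$ is absolutely continuous with respect to $\mathfrak m_{T-t_k}$, and the increments of the flow after time $T-t_k$ are independent of $\mathcal F_{T-t_k}$. This gives (ii). Clearly (ii) implies (v) and (iii) implies (iv), while (iv) implies (v) by Lemma \ref{L:drift}.

It remains to show that (v) implies (i). By Lemma \ref{L:iid} there is $\tau>0$ such that $(\varphi_\tau,\varphi_{2\tau})$ satisfies Jacod's criterion. Embed $M$ in some $\R^m$ and choose $b_0$ in the support of $\mu_\tau$. The intrinsic and Euclidean distances on $M$ are comparable. Hence $b_0$ is bi-Lipschitz with some constant $L\ge1$, and the set
$$
U=\{b\in\Diff(M):\mathrm{Lip}(b-b_0)<1/(2L)\}
$$
is open. Thus $\mu_\tau(U)>0$, and $\lambda=\mu_\tau(\cdot\mid U)$ is a probability on the set $\mathcal M$ of Section \ref{S:one}. Condition on the event that both $\varphi_\tau$ and $\varphi_{\tau,2\tau}$ lie in $U$. They become independent with law $\lambda$ and Jacod's criterion is preserved, so Theorem \ref{T:one} applies to $\lambda$.

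Let $n\le\dim\I$ be a positive integer, and take $x\in M^n$ and $h_1,\dots,h_N$ from Lemma \ref{L:rank}. We will prove that
\begin{equation}\label{eq:start}
\liminf_{\eps\to0}\lambda(E_\eps)>0,\qquad\text{where }E_\eps=\Big\{b\in U:w_\eps(x,b)\ge\frac n{2m}\log\frac1\eps\Big\}.
\end{equation}
Theorem \ref{T:one} with $c=1/(2m)$ then gives $n\le n_0$. Hence $\dim\I\le n_0$, which is (i).

Fix a path of $B$ in the event of Lemma \ref{L:rank}, and write $F_i(\theta)=\varphi^\theta_\tau(x_i)$. For $\theta$ near $0$ we have $\varphi^\theta_\tau\in U$, and $(F_1,\dots,F_n)$ has rank at least $n$. For $i=1,\dots,n$ in turn, restrict $\theta$ to the open subset where the rank of $(F_1,\dots,F_i)$ is maximal. We obtain a nonempty open set $O$ on which all these ranks are constant. Each $F_i$ raises the rank by at most $m$, so the set $J$ of indices at which the rank increases has at least $n/m$ elements.

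Fix $\theta_0\in O$ and $i\in J$. By the constant rank theorem, $\theta_0$ has a relatively compact coordinate box in $O$ with the following two properties. The map $(F_1,\dots,F_{i-1})$ does not depend on the last coordinate. The derivative of some component of $F_i$ with respect to that coordinate is bounded away from zero.

Consider a segment of the box in the direction of the last coordinate. The measure $\rho_i^x(F_1,\dots,F_{i-1};\cdot)$ is constant along it, and gives mass greater than $\sqrt\eps$ to at most $\eps^{-1/2}$ cubes. The part of the segment that $F_i$ sends into any one cube has length $O(\eps)$, uniformly over segments and cubes. Therefore the $i$-th term of $w_\eps(x,\varphi_\tau^\theta)$ in (\ref{eq:w}) is at least $\frac12\log(1/\eps)$ on the box, outside a set of Lebesgue measure $O(\sqrt\eps)$.

All terms of (\ref{eq:w}) are nonnegative. Intersecting the boxes for $i\in J$, we find that
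$$
\liminf_{\eps\to0}P(\varphi^\Theta_\tau\in E_\eps\mid B)>0
$$
on an event of positive probability. By Fatou's lemma, $\liminf P(\varphi^\Theta_\tau\in E_\eps)>0$. The absolute continuity in (\ref{eq:CM}) then prevents $\mu_\tau(E_\eps)$ from tending to zero along any sequence $\eps\to0$. This proves (\ref{eq:start}).
\end{proof}

In particular, if the Lie algebra is infinite dimensional, an investor who knows $\varphi_T$ has an arbitrage of the first kind on every interval $[0,s]$ with $s>0$. Since finite mutual information implies Jacod's criterion, $\varphi_T$ also carries infinite information about every initial segment of $B$.

On a general manifold we use both directions of time.

\begin{theorem}\label{T:general}
Let $M$ be compact or not, and let $0<s<T/2$. The processes $B$ and $\tilde B$ both have square integrable information drifts in $\mathbb G$ on $[0,s]$ if and only if $V_0,\dots,V_d$ generate a finite dimensional Lie algebra.
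\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{T:suff}. Conversely, Lemma \ref{L:drift} shows that $(\varphi_s,\varphi_T)$ and $(\varphi_{T-s,T},\varphi_T)$ satisfy Jacod's criterion. By Lemma \ref{L:iid}, Theorem \ref{T:two} applies to some $\mu_\tau$ on $H=\Diff(M)$. Let $\Lambda$ be the resulting group.

A locally compact group that acts continuously and effectively by smooth diffeomorphisms on a connected manifold is a Lie group, and its action is smooth. This is the theorem of Bochner, Montgomery and Kuranishi; see \cite[Chapter V]{MZ}. So $\Lambda$ is a Lie group. Let $n=\dim\Lambda+1$. For every $x\in M^n$, the point $\varphi_\tau(x)$ lies a.s.\ in a countable union $N_x$ of smooth images of $\Lambda$. The $n$-dimensional Hausdorff measure of $N_x$ is zero.

Suppose that $\dim\I\ge n$, and apply Lemma \ref{L:rank} with $U=\Diff(M)$. With positive probability, some $n$ local coordinates of $\varphi^\theta_\tau(x)$ form a submersion near $\theta=0$. The projection of $N_x$ on these coordinates is Lebesgue null, so $\varphi^\theta_\tau(x)\notin N_x$ for almost every $\theta$ near $0$. Then $P(\varphi^\Theta_\tau(x)\notin N_x)>0$, which contradicts (\ref{eq:CM}). Hence $\dim\I\le\dim\Lambda$.
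\end{proof}

\subsection{Application to diffusions on the line}

Consider the equation $dX_t=dB_t+\psi(X_t)\,dt$ on $\R$, where $\psi$ has bounded derivatives of all positive orders. It has smooth positive transition densities, so a single reversed solution can be revealed whatever $\psi$ is. The flow behaves very differently.

\begin{corollary}
Let $0<s<T/2$. The processes $B$ and $\tilde B$ both have square integrable information drifts in $\mathbb G$ on $[0,s]$ if and only if
$$
\psi(x)=c_0+c_1x\qquad\text{or}\qquad\psi(x)=c_0+c_1\sin(kx+\vartheta)
$$
for some real constants. If $\psi$ is periodic, the same equivalence holds with $B$ alone.
\end{corollary}

\begin{proof}
Identify $f\partial_x$ with $f$, so that $[f,g]=fg'-gf'$. In the two cases listed, $\I$ is contained in the span of $1$, or of $1,\cos kx,\sin kx$, and Theorem \ref{T:suff} applies.

Conversely, assume that $\dim\I<\infty$. The space $\I$ contains $1$ and $\psi'$ and is stable under differentiation. So $\psi'$ is a bounded exponential polynomial, that is, a finite combination of functions $e^{ikx}$ with $k$ real. Each of these functions, and its conjugate, lies in the complexification of $\I$. Since
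$$
[e^{ikx},e^{ik'x}]=i(k'-k)e^{i(k+k')x},
$$
the complexification contains $e^{ikx}$ for at most one $k>0$. Otherwise the bracket of the two highest frequencies would produce a higher one. Thus $\psi(x)=c_0+c_2x+c_1\sin(kx+\vartheta)$ with $k>0$. If $c_1c_2\ne0$, then $\psi-c_2x\in\I$, so $\I$ is stable under brackets with $x$. Repeated brackets of $x$ with $e^{ikx}$ give $e^{ikx}$ times polynomials of every degree, which is impossible. The first assertion now follows from Theorem \ref{T:general}.

If $\psi$ is periodic, $\varphi_T$ determines the induced diffeomorphism of the circle. We can then apply Theorem \ref{T:compact} to the flow on the circle, with $\mathbb H=\mathbb G$.
\end{proof}

\subsection{Two examples}

The first example shows how badly the expansion can behave when the Lie algebra is infinite dimensional.

\begin{example}\label{E:recall}
Let $M=(\R/2\pi\mathbb Z)^2$, $V_0=\partial_x$ and $V_1=f(x)\partial_y$, where $f$ is smooth and none of its Fourier coefficients vanishes. Let $T<2\pi$. Then
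$$
\varphi_T(x,y)=\Big(x+T,\ y+\int_0^Tf(x+t)\,dB_t\Big).
$$
The Fourier coefficients of the $x$-derivative of the second component give $\int_0^Te^{ikt}dB_t$ for all integers $k\ne0$. These exponentials are total in $L^2[0,T]$. So $(B_t)_{t\le T}$ is $\mathcal G_0$~measurable, and $B$ is not a $\mathbb G$~semimartingale on any interval.
\end{example}

The second example, modeled on lacunary M\"untz spaces, shows that compactness cannot be dropped from Theorem \ref{T:compact}.

\begin{example}\label{E:muntz}
Let $M=\R^2$, $V_0=x\partial_x$ and $V_1=f(x)\partial_y$, where $f(x)=\sum_{k\ge1}x^{n_k}/n_k!$ and $n_k=100^k$. The fields $((x\partial_x)^jf)\,\partial_y$ are linearly independent, so $\dim\I=\infty$. The flow is
$$
\varphi_T(x,y)=\Big(e^Tx,\ y+\int_0^Tf(e^tx)\,dB_t\Big).
$$
It generates the same $\sigma$-field as the sequence $\xi_k=\int_0^Te_k(t)\,dB_t$, where $e_k(t)=\sqrt{2n_k}\,e^{-n_k(T-t)}$.

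In $L^2(-\infty,T]$ the $e_k$ are unit vectors with $0\le\langle e_j,e_k\rangle\le2\cdot10^{-|j-k|}$, so their Gram matrix is bounded and invertible on $\ell^2$. For $s<T$, their Gram matrix $G_s$ in $L^2[s,T]$ differs from it by a trace class operator. Moreover $G_s$ is injective, because a Dirichlet series that vanishes on an interval has zero coefficients. By the Fredholm alternative $G_s$ is invertible.

Given $\mathcal F_s$, the sequence $\xi$ is Gaussian with covariance $G_s$, and its mean $(\int_0^se_k\,dB)_k$ lies in $\ell^2$ a.s. By the Feldman--H\'ajek theorem this conditional law is equivalent to the law of $\xi$. So assertion (v) of Theorem \ref{T:compact} holds for every $s<T$, while (i) fails. In view of Lemma \ref{L:iid} and the proof of Theorem \ref{T:general}, the example also shows that Theorem \ref{T:two} needs both of its hypotheses.
\end{example}

\end{document}
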